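\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[left=3cm, right=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\lcm}{\mathrm{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cores of imprimitive symmetric graphs of order $pq$:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core of a graph is a smallest induced subgraph to which the graph admits a homomorphism. A graph is symmetric if its automorphism group is transitive on vertices and on arcs, and imprimitive if this group preserves a nontrivial partition of the vertices. Rotheram and Zhou tabulated the cores of the imprimitive symmetric graphs whose order is a product of two distinct primes. We give a short elementary proof of their theorem, with one necessary correction: the graphs in one row of their tables, stated to have a complete core of smaller order, are themselves cores. The circulant graphs are handled by one identity in a group algebra, and the Maru\v{s}i\v{c}--Scapellato graphs by two counting arguments.
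\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider finite simple graphs. A \emph{homomorphism} $\Ga\to\Psi$ is a map between the vertex sets that sends edges to edges. Its \emph{fibres} are the preimages of the vertices of $\Psi$, and they are independent sets. A \emph{retraction} is a homomorphism onto an induced subgraph that fixes this subgraph pointwise. A graph is a \emph{core} if every homomorphism from it to itself is an automorphism. Each graph $\Ga$ has a retraction onto a core $\Ga^*$, which is unique up to isomorphism and is called \emph{the core of} $\Ga$.

Symmetry restricts the core severely. The order of the core of a vertex-transitive graph divides the order of the graph \cite{HT}. Rank-three graphs \cite{CK} and distance-transitive graphs \cite{GR} are cores or have complete cores, and Ge, Knauer and Koolen \cite{GKK} recently proved that this also holds for antipodal distance-regular graphs of diameter three or four. Deciding which alternative occurs is a separate problem.

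A graph $\Ga$ is \emph{symmetric} if $\Aut(\Ga)$ is transitive on its vertices and on its \emph{arcs} (ordered pairs of adjacent vertices). As in \cite{PWX}, it is \emph{imprimitive} if $\Aut(\Ga)$ preserves a nontrivial partition of the vertex set. The connected imprimitive symmetric graphs of order $pq$, for primes $p<q$, were classified in \cite{CO,WX,PWX}. Starting from this classification, Rotheram and Zhou \cite[Theorem 1.1]{RZ} listed their cores. Our aim is a short proof of that result, in the following corrected form. The graphs are defined in \S\ref{sec:inc}, \S\ref{subsec:circ} and \S\ref{subsec:ms}, and the rows are numbered as in \cite{RZ}.

\begin{theorem}
\label{thm:main}
Let $p<q$ be primes. Every connected imprimitive symmetric graph of order $pq$ occurs in Table \ref{tab:1} or Table \ref{tab:2}, and each graph $\Ga$ in these tables has the core $\Ga^*$ shown there.
\end{theorem}

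\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|p{5.2cm}}
\hline
Row & $\Ga$ & $\Ga^*$ & Condition\\ \hline
1 & $G(2q,r)$ & $K_2$ & \\
2 & $G(2,q,r)\cong G(q,r)[\overline K_2]$ & $G(q,r)$ & \\
3 & $G(3q,r)\cong G(3q;r,2,r)$ & see rows 13--18 & $r$ even\\
4 & $G(3q,r)\cong G(3q;r,2,2r)$ & see rows 13--18 & $r$ odd\\
5, 7 & $G(p,s)[\overline K_q]$ & $G(p,s)$ & \\
6, 8 & $G(q,r)[\overline K_p]$ & $G(q,r)$ & \\ \hline
9 & $G(p,s)[\overline K_q]-qG(p,s)$ & $G(p,s)$ & \\ \hline
10 & $G(q,r)[\overline K_p]-pG(q,r)$ & $G(q,r)$ & $\chi(G(q,r))\le p$\\
11 & & $K_p$ & $\omega(G(q,r))\ge p$\\
12 & & $\Ga$ & $\chi(G(q,r))>p>\omega(G(q,r))$\\ \hline
13 & $G(pq;r,s,u)$, $t\in H(q,r)$ & $G(p,s)$ & $G(p,s)\to G(q,u)$\\
14 & & $G(q,u)$ & $G(q,u)\to G(p,s)$\\
15 & & $\Ga$ & neither homomorphism exists\\ \hline
16 & $G(pq;r,s,u)$, $t\notin H(q,r)$ & $G(p,s)$ & there is $\eta:G(p,s)\to G(q,u)$ with $\eta(j)-\eta(i)\in t^lH(q,r)$ whenever $j-i=a^l$\\
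17 & & $G(q,u)$ & there is $\zeta:G(q,u)\to G(p,s)$ such that each arc $(x,y)$ has $y-x\in t^lH(q,r)$ and $\zeta(y)-\zeta(x)=a^l$ for some $l$\\
18 & & $\Ga$ & neither $\eta$ nor $\zeta$ exists\\ \hline
\end{tabular}
\caption{\small The circulant graphs. Here $\chi$ and $\omega$ are the chromatic and clique numbers.}
\label{tab:1}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|p{5.2cm}}
\hline
Row & $\Ga$ & $\Ga^*$ & Condition\\ \hline
1, 2 & $X(\PG(d-1,r))$, $X'(\PG(d-1,r))$ & $K_2$ & $p=2$, $q=(r^d-1)/(r-1)$\\
3, 4 & $X(H(11))$, $X'(H(11))$ & $K_2$ & $p=2$, $q=11$\\ \hline
5 & $\Ga(2,3,\emptyset,\{1,2\})$ & $K_5$ & $q=5$\\
6 & $\Ga(a,3,\emptyset,\{1,2\})$ & $\Ga$ & $q>5$\\
7 & $\Ga(a,3,\emptyset,\{0\})$ & $\Ga$ & $q\ge5$\\
8 & $\Ga(a,p,\emptyset,\{0\})$ & $\Ga$ (corrected) & $5\le p=2^{a/2}+1$\\
9 & $\Ga(a,p,\emptyset,\{0\})$ & $\Ga$ & $5\le p<2^{a/2}+1$\\
10 & $\Ga(a,p,\emptyset,U_{e,i})$ & $\Ga$ & $p\ge5$, $1<|U_{e,i}|<p-1$\\ \hline
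11 & $\Ga(a,p,\emptyset,U)$, any other $U$ & $K_q$ & $p=2^{a/2}+1$ and $|U|=p-1$\\
12 & & $\Ga$ & otherwise\\ \hline
\end{tabular}
\caption{\small The incidence and Maru\v{s}i\v{c}--Scapellato graphs. In rows 5--12, $q=2^a+1$ is a Fermat prime and $p$ divides $q-2$. Rows 11 and 12 are not in \cite{RZ}.}
\label{tab:2}
\end{table}

The theorem cannot be proved exactly as printed in \cite{RZ}, because row 8 of Table 2 there, which gives the core as $K_p$, is false. These graphs have no proper $p$-colouring (Lemma \ref{lem:parity}); the smallest has $85$ vertices. Remark \ref{rem:error} locates the mistake. All other rows of \cite{RZ} are confirmed.

The proof in \cite{RZ} uses the theory of projective graphs, the automorphism groups of symmetric graphs of prime order, several bounds on clique and independence numbers, results on polar spaces, and a computer calculation. None of these is needed here. Apart from the basic properties of cores, we quote only the classification, which supplies the list of graphs. Theorem \ref{thm:circ} treats rows 3, 4 and 9--18 of Table \ref{tab:1} together, and Theorem \ref{thm:ms} treats rows 5--12 of Table \ref{tab:2} together.

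Several ingredients come from earlier work. The group algebra identity in \S\ref{subsec:units} is the one used by Horak and Kim \cite{HK} and by Kari and Szabados \cite{KS} to prove Szegedy's periodicity theorem \cite{Sz} for tiles of prime size; see also Tijdeman \cite{Tij}. Translates of a core in a Cayley graph were exploited by Roberson \cite{Rob}. Moving a pair of vertices of the core by an automorphism, as we do in \S\ref{subsec:proofms}, is the method of \cite{CK} and \cite[Theorem 4.1]{GR}. Lemma \ref{lem:count} is a counting form of the Delsarte--Hoffman ratio bound. The parity argument in Lemma \ref{lem:parity} reproves the known fact that the symplectic quadrangle of even order has no partition into ovoids \cite[\S1.8, \S3.4]{PT}.

\section{Preliminaries}
\label{sec:pre}

We use the standard fact that if $\Ga\to\Psi\to\Ga$ and $\Psi$ is a core, then $\Ga^*\cong\Psi$. The next lemma is also well known \cite[Theorem 3.9]{HT}.

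\begin{lemma}
\label{lem:basic}
Let $\Ga$ be vertex-transitive and let $\phi$ be a retraction of $\Ga$ onto a core with vertex set $C$. For each $g\in\Aut(\Ga)$, the map $\phi g|_C$ is an automorphism of this core, and $g(C)$ meets every fibre of $\phi$ exactly once. Every fibre has size $|V(\Ga)|/|C|$.
\end{lemma}

\begin{proof}
The map $\phi g|_C$ is a homomorphism from a core to itself, hence an automorphism. Its bijectivity says that $|g(C)\cap F|=1$ for each fibre $F$. By transitivity, the average of $|g(C)\cap F|$ over $g\in\Aut(\Ga)$ is $|C||F|/|V(\Ga)|$.
\end{proof}

\begin{corollary}
\label{cor:order}
Let $\Ga$ be a vertex-transitive graph with at least one edge. If its order is prime, then it is a core. If its order is $pq$ with $p,q$ prime, then either it is a core or $\Ga^*$ has order $p$ or $q$.
\end{corollary}

A disconnected symmetric graph of order $pq$ is edgeless or has isomorphic components of prime order, so its core is any one of its components. For connected graphs we have the following classification.

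\begin{theorem}[{\cite[Theorem 2.4]{CO}, \cite[Theorems 3 and 4]{WX}, \cite{PWX}}]
\label{thm:class}
Let $p<q$ be primes. A connected imprimitive symmetric graph of order $pq$ is isomorphic to one of the graphs in \S\ref{sec:inc}, Definition \ref{def:circ} or Definition \ref{def:ms}.
\end{theorem}

The paper \cite{PWX} goes on to list the Maru\v{s}i\v{c}--Scapellato graphs that are symmetric. An error in that part of \cite{PWX} is reported and corrected in \cite{DHKM}. Our proof does not depend on this finer list; see Remark \ref{rem:S}.

\section{Cores of the incidence and non-incidence graphs}
\label{sec:inc}

For a design $\mathcal D$, let $X(\mathcal D)$ be the graph on its points and blocks in which a point is joined to the blocks containing it. Let $X'(\mathcal D)$ be the graph in which a point is joined instead to the blocks not containing it. Two kinds of design occur in Theorem \ref{thm:class}: the point-hyperplane design $\PG(d-1,r)$ with $(r^d-1)/(r-1)$ prime, and the $2$-$(11,5,2)$ design $H(11)$. The resulting graphs are bipartite and have an edge, so each has core $K_2$.

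\section{Cores of the circulant graphs}
\label{sec:circ}

\subsection{The graphs}
\label{subsec:circ}

For an abelian group $Z$ and a subset $A=-A$ of $Z\setminus\{0\}$, the graph $\Cay(Z,A)$ has vertex set $Z$, with $x$ and $y$ adjacent when $y-x\in A$. For a prime $n$ and a divisor $d$ of $n-1$, let $H(n,d)$ be the subgroup of order $d$ in $\Z_n^*$. When $-1\in H(n,d)$, put $G(n,d):=\Cay(\Z_n,H(n,d))$. This graph is a core by Corollary \ref{cor:order}, and $G(n,n-1)=K_n$.

The \emph{lexicographic product} $\Psi[\overline K_n]$ has vertex set $V(\Psi)\times\Z_n$, with $(v,x)$ and $(v',y)$ adjacent when $v$ and $v'$ are adjacent in $\Psi$. Requiring in addition that $x\ne y$ gives the \emph{deleted lexicographic product} $\Psi[\overline K_n]-n\Psi$.

\begin{definition}
\label{def:circ}
Let $r\mid q-1$ and $s\mid p-1$. The circulants in Theorem \ref{thm:class} are the following.
\begin{itemize}
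\item[(a)] The bipartite graph $G(2q,r)$ on two copies of $\Z_q$, with $x$ in the first copy joined to $y$ in the second when $y-x\in H(q,r)$.
\item[(b)] The products $G(p,s)[\overline K_q]$ and $G(q,r)[\overline K_p]$. For $p=2$ the latter is also written $G(2,q,r)$.
\item[(c)] For $p\ge5$, the graphs $G(p,s)[\overline K_q]-qG(p,s)$ and $G(q,r)[\overline K_p]-pG(q,r)$.
\item[(d)] For $p\ge 3$ and $s$ even, the graph $G(pq;r,s,u):=\Cay(\Z_p\times\Z_q,A)$, where
\begin{equation}
\label{eq:A}
A=\{(a^l,t^lh): l\in\Z,\ h\in H(q,r)\}.
\end{equation}
Here $a$ generates $H(p,s)$, the element $t\in\Z_q^*$ satisfies $t^{s/2}\in-H(q,r)$, and $u$ is the least common multiple of $r$ and the order of $t$.
\item[(e)] For $q\ge5$, the graph $G(3q,r)$ on $\Z_3\times\Z_q$, with $(i,x)$ joined to $(i+1,y)$ when $y-x\in H(q,r)$.
\end{itemize}
\end{definition}

Taking $p=3$, $s=2$ and $a=t=-1$ in (d) gives (e). Hence
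\begin{equation}
\label{eq:3q}
G(3q,r)=G(3q;r,2,\lcm(r,2)).
\end{equation}

\subsection{Bipartite graphs and lexicographic products}

\begin{lemma}
\label{lem:lex}
The cores of $G(2q,r)$, $G(p,s)[\overline K_q]$ and $G(q,r)[\overline K_p]$ are $K_2$, $G(p,s)$ and $G(q,r)$, respectively.
\end{lemma}

\begin{proof}
The first graph is bipartite. For the others, inclusion and projection give $\Psi\to\Psi[\overline K_n]\to\Psi$, and $G(p,s)$ and $G(q,r)$ are cores.
\end{proof}

\subsection{Circulants whose connection set consists of units}
\label{subsec:units}

In the next theorem we do not assume $p<q$, so it may also be applied with the two primes interchanged.

\begin{theorem}
\label{thm:circ}
Let $p,q$ be distinct primes and $Z=\Z_p\times\Z_q$. Let $A=-A$ be a nonempty subset of $\Z_p^*\times\Z_q^*$, with projection $A_p$ to $\Z_p$. For $\Ga=\Cay(Z,A)$ the following are equivalent:
\begin{itemize}
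\item[\rm(a)] $\Ga^*$ has order $p$;
\item[\rm(b)] there is a map $\eta:\Z_p\to\Z_q$ such that $(j-i,\eta(j)-\eta(i))\in A$ whenever $j-i\in A_p$;
\item[\rm(c)] $\Ga^*\cong\Cay(\Z_p,A_p)$.
\end{itemize}
\end{theorem}

\begin{proof}
If (b) holds, then $i\mapsto(i,\eta(i))$ and $(i,x)\mapsto i$ are homomorphisms in both directions between $\Ga$ and the core $\Cay(\Z_p,A_p)$. This gives (c), and (c) clearly implies (a).

Assume (a). Let $\phi$ be a retraction onto a core with vertex set $C$, and let $F$ be a fibre. By Lemma \ref{lem:basic}, $|F|=q$ and each translate of $C$ meets $F$ exactly once. In the group algebra of $Z$ over $\GF(p)$, with basis $\{e^z:z\in Z\}$, this gives
\[
\Big(\sum_{f\in F}e^f\Big)\Big(\sum_{c\in C}e^{-c}\Big)=\sum_{z\in Z}e^z .
\]
Multiply by $(\sum_{c\in C}e^{-c})^{p-1}$. The right side is multiplied by $|C|^{p-1}$, which is $0$ in $\GF(p)$. Since taking $p$th powers is additive, we obtain
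\[
\Big(\sum_{f\in F}e^f\Big)\Big(\sum_{c\in C}e^{-pc}\Big)=0 .
\]
Thus, for each $z\in Z$, the number of $c\in C$ with $z+pc\in F$ is divisible by $p=|C|$. So all $c\in C$ have this property or none does, and therefore $F+p(c'-c)=F$ for all $c,c'\in C$.

Choose $c$ and $c'$ adjacent. Then $c'-c\in A$, so $p(c'-c)$ generates $\{0\}\times\Z_q$. Hence the fibres are the sets $\{i\}\times\Z_q$, and $\phi(i,x)=(i,\eta(i))$ for some map $\eta$. If $j-i\in A_p$, then some edge joins $\{i\}\times\Z_q$ to $\{j\}\times\Z_q$. Its image under $\phi$ is an edge joining $(i,\eta(i))$ to $(j,\eta(j))$, which proves (b).
\end{proof}

\begin{corollary}
\label{cor:rows}
Rows 9--18 of Table \ref{tab:1} hold.
\end{corollary}

\begin{proof}
Each graph in these rows is $\Cay(\Z_p\times\Z_q,A)$ with $A\subseteq\Z_p^*\times\Z_q^*$. Let $A_p,A_q$ be the projections of $A$, and put $\Psi_p=\Cay(\Z_p,A_p)$ and $\Psi_q=\Cay(\Z_q,A_q)$. By Theorem \ref{thm:circ} and Corollary \ref{cor:order}, the core is $\Psi_p$ if (b) holds, is $\Psi_q$ if (b) holds with the coordinates interchanged, and is $\Ga$ otherwise.

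If $A=A_p\times A_q$, the two conditions say that $\Psi_p\to\Psi_q$ and that $\Psi_q\to\Psi_p$, respectively. In row 9 we have $A=H(p,s)\times\Z_q^*$, and $G(p,s)\to K_q$ because $p<q$. In rows 10--12 we have $A=\Z_p^*\times H(q,r)$. Here $G(q,r)\to K_p$ means $\chi(G(q,r))\le p$, and $K_p\to G(q,r)$ means $\omega(G(q,r))\ge p$.

For the set (\ref{eq:A}) we have $A_p=H(p,s)$ and $A_q=\langle t\rangle H(q,r)=H(q,u)$. If $t\in H(q,r)$, then $A=A_p\times A_q$, which gives rows 13--15. In general, the two conditions written out for (\ref{eq:A}) are those in rows 16 and 17. In row 16 the choice of $l$ is immaterial, since $j-i$ determines $l$ modulo $s$ and $t^s\in H(q,r)$.
\end{proof}

\section{Cores of the Maru\v{s}i\v{c}--Scapellato graphs}
\label{sec:ms}

Throughout this section $q=2^a+1\ge5$ is a Fermat prime, so that $a$ is even, and $p$ is a prime divisor of $q-2$. We put
\[
m:=2^{a/2},\qquad k:=(m^2-1)/p,\qquad \F:=\GF(m^2),
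\]
and fix a primitive element $w$ of $\F$. Note that $q=m^2+1$ and that $m$ is even.

\subsection{The graphs and their cores}
\label{subsec:ms}

\begin{definition}
\label{def:ms}
Let $U$ be a nonempty proper subset of $\Z_p$. The \emph{Maru\v{s}i\v{c}--Scapellato graph} $\Ga(a,p,\emptyset,U)$ has vertex set $(\F\cup\{\infty\})\times\Z_p$ and edges
\[
\{(\infty,r),(x,r+u)\},\qquad \{(x,r),(x+w^i,-r+u+2i)\},
\]
where $x\in\F$, $r\in\Z_p$, $u\in U$ and $i\in\Z$.
\end{definition}

The sets in row 10 of Table \ref{tab:2} are $U_{e,i}=\{i2^{ej}:0\le j<d/e\}$. Here $i\in\Z_p^*$, $d$ is the order of $2$ modulo $p$, and $e$ is a divisor of $\gcd(d,a)$ with $1<d/e<p-1$. Only the size of $U$ will matter.

\begin{theorem}
\label{thm:ms}
Let $\Ga=\Ga(a,p,\emptyset,U)$. If $p=m+1$ and $|U|=p-1$, then $\Ga^*\cong K_q$. In every other case $\Ga$ is a core.
\end{theorem}

\subsection{A description by determinants}

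The following model is essentially that of \cite{MS}; see also \cite[\S4]{DHKM}. Define a homomorphism $\ell:\F^*\to\Z_p$ by $\ell(w^i)=-2i$. As $p$ is odd, $\ell$ is onto and its kernel $K$ has order $k$. Let $V$ be the set of orbits of $K$ on the nonzero vectors of $\F^2$. We call these orbits \emph{vertices}, and write a vertex as any vector representing it. The one-dimensional subspaces of $\F^2$ divide $V$ into $q$ \emph{blocks} of size $p$. Two vertices $x,y$ in different blocks have the \emph{label}
\[
[x,y]:=\ell(\det(x,y))=[y,x],
\]
and we call them \emph{$u$-neighbours} if this label is $u$. Pairs within a block have no label.

Identify $(\infty,r)$ with $\lambda(1,0)$, where $\ell(\lambda)=-r$, and identify $(x,r)$ with $\lambda(x,1)$, where $\ell(\lambda)=r$. Then
\[
[(\infty,r),(x,r')]=r'-r,\qquad [(x,r),(x+w^i,r')]=r+r'-2i .
\]
So \emph{the edges of $\Ga(a,p,\emptyset,U)$ are exactly the pairs with label in $U$.} We need three facts.

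\begin{itemize}
\item[(F1)] The group $\SL(2,\F)$ preserves labels. It is transitive on $V$ and on the ordered pairs with any given label. Indeed, two such pairs can be represented by bases with the same determinant.
\item[(F2)] Since $[\lambda x,y]=[x,y]+\ell(\lambda)$, a vertex has exactly one $u$-neighbour in each block other than its own, for every $u$. Also, the permutation $x\mapsto\lambda x$ adds $2\ell(\lambda)$ to all labels, so we may shift the labels by any constant.
\item[(F3)] If $x,y$ are in different blocks and $u,u'\in\Z_p$, then exactly $k$ vertices $z$ satisfy $[z,x]=u$ and $[z,y]=u'$. Indeed, $z\mapsto(\det(z,x),\det(z,y))$ is a bijection of $\F^2$, so there are $k^2$ such vectors.
\end{itemize}

\begin{remark}
\label{rem:S}
The general Maru\v{s}i\v{c}--Scapellato graph $\Ga(a,p,S,U)$ has the further edges $\{x,\lambda x\}$ with $\ell(\lambda)\in S$, where $S=-S\subseteq\Z_p^*$. It is easy to see directly that $S=\emptyset$ when this graph is connected, symmetric and imprimitive. Take a nontrivial partition preserved by its automorphism group. If one part contained a pair with label $u$, then by (F1) every such pair would lie within a part, and by (F3) there would be only one part. So the parts are the blocks. They contain no edge, since the graph is connected and arc-transitive.
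\end{remark}

\subsection{Sets that omit a label}

\begin{lemma}
\label{lem:count}
Suppose that a set $X$ of $q$ vertices contains no pair with label $u$. Then
\begin{itemize}
\item[\rm(a)] $p=m+1$;
\item[\rm(b)] $X$ meets each block once, and each vertex outside $X$ has exactly $m$ $u$-neighbours in $X$;
\item[\rm(c)] every label other than $u$ occurs in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
For each of the $(p-1)q$ vertices $z\notin X$, let $n(z)$ be the number of its $u$-neighbours in $X$. By (F2) and (F3), each vertex has $m^2$ $u$-neighbours, and two distinct vertices have $0$ or $k$ common $u$-neighbours according as they lie in the same block or not. Hence
\[
\sum_z n(z)=qm^2,\qquad \sum_z n(z)(n(z)-1)\le qm^2k,
\]
with equality only if $X$ meets each block once. The Cauchy--Schwarz inequality gives $(qm^2)^2\le(p-1)q\cdot qm^2(k+1)$, that is,
\[
m^2\le(p-1)(k+1)=m^2-2+p-k .
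\]
So $p-k\ge2$. On the other hand, $p$ is prime and $pk=(m-1)(m+1)$, so $p\le m+1$ and $k\ge m-1$. Therefore $p=m+1$ and equality holds throughout. In particular $n(z)$ has the constant value $m^2/(p-1)=m$. This proves (a) and (b).

For (c), take $u'\ne u$ and $x\in X$, and choose $\lambda$ with $\ell(\lambda)=u-u'$. By (b), the vertex $\lambda x$ lies outside $X$ and has a $u$-neighbour $y\in X$. Then $[x,y]=u'$.
\end{proof}

\begin{lemma}
\label{lem:parity}
For no $u\in\Z_p$ can $V$ be partitioned into $p$ sets of size $q$, each containing no pair with label $u$. Consequently $\Ga(a,p,\emptyset,U)$ has no proper $p$-colouring.
\end{lemma}

\begin{proof}
Suppose that such a partition exists. By (F2) we may take $u=0$. By Lemma \ref{lem:count} we have $p=m+1$, so $K=\GF(m)^*$ and $V$ is the point set of the projective space $\PG(3,m)$. The formula
\[
\beta(x,y):=\det(x,y)+\det(x,y)^m
\]
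defines a nondegenerate alternating form on $\F^2$ over $\GF(m)$. Two points are orthogonal exactly when $\det(x,y)\in\GF(m)$, that is, when they lie in the same block or have label $0$. Let $X$ be a class of the partition. By Lemma \ref{lem:count}(b), a point of $X$ is orthogonal to just one point of $X$, namely itself, and any other point is orthogonal to $m+1$ points of $X$.

Fix a line $L$ through two non-orthogonal points, so that $L^\perp$ is a line disjoint from $L$. A point of $L^\perp$ is orthogonal to all $m+1$ points of $L$, and any other point is orthogonal to exactly one of them. Counting the orthogonal pairs in $L\times X$ in two ways gives
\[
(m+1)^2-m|X\cap L|=m^2+1+m|X\cap L^\perp|,
\]
so $|X\cap L|+|X\cap L^\perp|=2$. One of these two terms is zero, because distinct points of $X$ are not orthogonal. Thus every class meets $L$ in an even number of points. This is impossible, as $|L|=m+1$ is odd.

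Finally, consider a proper $p$-colouring and take $u\in U$. By Lemma \ref{lem:count}(b), a set of $q$ vertices omitting the label $u$ cannot be enlarged to a set omitting $u$. So all colour classes have size exactly $q$, and they form a partition of the kind just excluded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ms}}
\label{subsec:proofms}

Suppose that $\Ga$ is not a core, and let $\phi$ be a retraction onto a core with vertex set $C$. By Corollary \ref{cor:order} and Lemma \ref{lem:parity}, $|C|=q$. So the fibres have size $p$.

We claim that every label occurring in $C$ belongs to $U$. If the fibres are the blocks, then any two of them are joined by an edge, so $C$ is a clique and the claim holds. Otherwise some fibre contains vertices $x,y$ from different blocks. Let $c,c'\in C$ lie in different blocks. By (F3) there is a vertex $z$ with $[z,x]\in U$ and $[z,y]=[c,c']$. By (F1) some $g\in\SL(2,\F)$ maps $(c,c')$ to $(z,y)$. The automorphism $\phi g|_C$ of the core then maps $(c,c')$ to $(\phi(z),\phi(y))=(\phi(z),\phi(x))$, which is an arc. Hence $c$ and $c'$ are adjacent, and the claim follows.

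Now choose $u\notin U$. By the claim, Lemma \ref{lem:count} applies to $C$ and $u$. It shows that $p=m+1$ and that all labels other than $u$ occur in $C$. Thus $U=\Z_p\setminus\{u\}$.

Conversely, let $p=m+1$ and $|U|=p-1$. By (F2) we may assume that $U=\Z_p\setminus\{0\}$, so that $x$ and $y$ are adjacent exactly when $\det(x,y)\notin\GF(m)$. The blocks give a homomorphism $\Ga\to K_q$, so it remains to find a clique of size $q$. We use the classical elliptic quadric.

The map $(x,y)\mapsto xy^{m^2}+x^{m^2}y$ is a nonzero alternating $\F$-bilinear form on $\GF(m^4)$. We may therefore identify $\GF(m^4)$ with $\F^2$ so that this form is $\det$. For any two of the $q$ solutions $x,y$ of $x^q=1$, we have $\det(x,y)=z+z^{-1}$ with $z=x/y$. If $z+z^{-1}\in\GF(m)$, then $z$ is a root of a quadratic over $\GF(m)$ and so lies in $\F$. Then $z^{m^2-1}=1=z^{m^2+1}$, whence $z=1$. So these $q$ solutions form a clique, and $\Ga^*\cong K_q$. \qed

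\begin{remark}
\label{rem:error}
When $p=m+1$, the graph $\Ga(a,p,\emptyset,\{0\})$ is a spanning subgraph of the orthogonality graph $W_3(m)$ of the form $\beta$. The entry $K_p$ in row 8 is derived in \cite{RZ} from the assertion, made in \S5.7 there, that $W_3(m)$ has a complete core. A complete core would have order $m+1$ and would give a proper $p$-colouring of $\Ga(a,p,\emptyset,\{0\})$. By Lemma \ref{lem:parity} there is no such colouring.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:class}, a connected imprimitive symmetric graph of order $pq$ belongs to one of three families.

(a) The incidence and non-incidence graphs have core $K_2$ by \S\ref{sec:inc}. This gives rows 1--4 of Table \ref{tab:2}.

(b) For the circulants, rows 1, 2 and 5--8 of Table \ref{tab:1} follow from Lemma \ref{lem:lex}, rows 3 and 4 from (\ref{eq:3q}), and rows 9--18 from Corollary \ref{cor:rows}.

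(c) For the Maru\v{s}i\v{c}--Scapellato graphs we apply Theorem \ref{thm:ms}. In row 5 of Table \ref{tab:2} we have $p=m+1=3$ and $|U|=2$, so the core is $K_5$. In row 6 we have $p=3<m+1$, and in rows 7--10 we have $|U|<p-1$, so these graphs are cores. Rows 11 and 12 restate Theorem \ref{thm:ms} for the remaining sets $U$. \qed

\begin{thebibliography}{99}
\small

\bibitem{CK} P. J. Cameron and P. A. Kazanidis, Cores of symmetric graphs, \emph{J. Aust. Math. Soc.} 85 (2008), 145--154.

\bibitem{CO} Y. Cheng and J. Oxley, On weakly symmetric graphs of order twice a prime, \emph{J. Combin. Theory Ser. B} 42 (1987), 196--211.

\bibitem{DHKM} T. Dobson, A. Hujdurovi\'c, K. Kutnar and J. Morris, Classification of vertex-transitive digraphs via automorphism group, arXiv:2003.07894.

\bibitem{GKK} H.-J. Ge, K. Knauer and J. H. Koolen, Cores and endomorphisms of distance-regular graphs of small diameter, arXiv:2611.39247.

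\bibitem{GR} C. Godsil and G. F. Royle, Cores of geometric graphs, \emph{Ann. Comb.} 15 (2011), 267--276.

\bibitem{HT} G. Hahn and C. Tardif, Graph homomorphisms: structure and symmetry, in \emph{Graph Symmetry}, Kluwer, 1997, 107--166.

\bibitem{HK} P. Horak and D. Kim, Algebraic method in tilings, preprint, 2016.

\bibitem{KS} J. Kari and M. Szabados, An algebraic geometric approach to Nivat's conjecture, \emph{Inform. and Comput.} 271 (2020), 104481.

\bibitem{MS} D. Maru\v{s}i\v{c} and R. Scapellato, Imprimitive representations of $\SL(2,2^k)$, \emph{J. Combin. Theory Ser. B} 58 (1993), 46--57.

\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, Pitman, 1984.

\bibitem{PWX} C. E. Praeger, R.-J. Wang and M.-Y. Xu, Symmetric graphs of order a product of two distinct primes, \emph{J. Combin. Theory Ser. B} 58 (1993), 299--318.

\bibitem{Rob} D. Roberson, Cores of vertex transitive graphs, arXiv:1302.4470.

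\bibitem{RZ} R. Rotheram and S. Zhou, Cores of imprimitive symmetric graphs of order a product of two distinct primes, \emph{J. Graph Theory} 81 (2016), 364--392. Our references are to the version arXiv:1611.06267.

\bibitem{Sz} M. Szegedy, Algorithms to tile the infinite grid with finite clusters, in \emph{Proc. 39th IEEE Symposium on Foundations of Computer Science}, 1998, 137--145.

\bibitem{Tij} R. Tijdeman, Decomposition of the integers as a direct sum of two subsets, in \emph{Number Theory (Paris, 1992--1993)}, Cambridge University Press, 1995, 261--276.

\bibitem{WX} R.-J. Wang and M.-Y. Xu, A classification of symmetric graphs of order $3p$, \emph{J. Combin. Theory Ser. B} 58 (1993), 197--216.

\end{thebibliography}

\end{document}
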